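# Axial Amplitudes from the Normal Polarization in Weak Pion Production off the Nucleon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polarization transfer observables in charged current single pion production are studied without a model of the hadronic current. It is shown that the cross section and one spin observable, the normal polarization of the final nucleon, determine all axial amplitudes once the vector amplitudes are known from electroproduction. The solution is given in closed form and is unique under explicit nondegeneracy conditions. It needs neither a polarized target nor a truncation of the partial-wave series, and it fixes the size and the phase of the resonant and the nonresonant waves. In contrast, the full polarization vector of the charged lepton leaves a continuous ambiguity at each pion angle. A sharp unitarity bound on the azimuthally even part of the nucleon normal polarization is also derived. It converts a measured polarization into a lower limit on the nonresonant fraction of the cross section.

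## I. INTRODUCTION

The theory of single pion production (SPP) in neutrino-nucleon scattering dates from the 1960s [1]. Today the process matters mainly as a signal and a background in oscillation experiments. Its amplitude contains a resonant (RES) part, dominated by the $\Delta(1232)$, and a nonresonant background (NB). The vector current is tied to electroproduction by the conserved vector current (CVC) relation. The axial current is known much less well.

Existing descriptions include tree-level models [2,3], their unitarized extensions [4,5] and dynamical models [6]. In each of them the form of the axial current is assumed and a few parameters are adjusted. The pion angular distributions of several approaches were compared in Ref. [7].

For electromagnetic probes it is known which spin measurements fix the amplitudes [8,9]. These studies use the transversity basis, which we adopt. In electroproduction both target and recoil polarization are needed [9]. For quasielastic neutrino scattering, Bilenky and Christova [10] proposed to obtain the axial form factor from the recoil polarization and the known vector form factors.

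The closest work on weak SPP is that of Graczyk and Kowal [11]. In the models of Refs. [2,3] they found that the normal polarizations of the lepton and the nucleon are governed by RES–NB interference, and that the sign of the former follows the relative sign of the two amplitudes. They later studied target asymmetries [12], and the dependence on $C_5^A$ and on a relative RES–NB phase [13]. These papers establish sensitivity within models. They leave open whether polarization data determine the amplitudes.

In this work we answer that question and obtain four results.

1. The lepton polarization does not determine the axial amplitudes at a given pion angle.
2. After integration over the pion direction, its normal component vanishes in the $p\pi^+$ channel in the elastic region, whatever the relative sign of RES and NB.
3. The nucleon normal polarization and the cross section determine every axial amplitude. This is the main result.
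4. The azimuthally even parts of the normal polarizations obey a bound in terms of the $\pi N$ phase shifts and the partial-wave fractions.

Result 2 applies the classical time-reversal argument of Christ and Lee [14] (for neutrinos see also Ref. [15]). We include it because it restricts the sign rule of Ref. [11]. To our knowledge the other three are new.

Section II contains the kinematics, Sec. III the observables and Sec. IV the symmetry properties of the amplitudes. The results are derived in Sec. V and summarized in Sec. VI. Two Appendixes give the lepton current and an example.

## II. KINEMATICS AND CROSS SECTION

We study the reaction
$$
\nu_l(k)+N(p)\to l^-(k')+N'(p')+\pi(k_\pi) \tag{1}
$$
and its antineutrino analogue on a free unpolarized nucleon. We work to lowest order in $G_F$, with exact isospin symmetry and without electromagnetic corrections. We set $\eta=+1$ for neutrinos and $\eta=-1$ for antineutrinos.

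The *mirror reaction* follows from the replacements $\nu\leftrightarrow\bar\nu$, $l^-\leftrightarrow l^+$, $p\leftrightarrow n$ and $\pi^+\leftrightarrow\pi^-$. By isospin symmetry it has the same hadronic amplitudes up to an overall sign.

In the laboratory frame let $q=k-k'=(\omega,\mathbf q)$ and let $E$ be the neutrino energy. We define $Q^2=-q^2>0$, $W^2=(p+q)^2$ and $\rho=m^2/Q^2$. The lepton and nucleon masses are $m$ and $M$.

The $Z$ axis points along $\mathbf q$, and $\mathbf k$ lies in the $XZ$ plane with $k_X>0$. The pion direction in the $\pi N$ rest frame is $\Omega=(\theta_\pi,\phi)$, with $0<\theta_\pi<\pi$. Besides the spatial unit vectors $e_X$ and $e_Y$ we use
$$
\begin{aligned}
e_L&=(|\mathbf q|,0,0,\omega)/Q, & e_S&=q/Q,\\
e_x&=\cos\phi\,e_X+\sin\phi\,e_Y, & e_y&=-\sin\phi\,e_X+\cos\phi\,e_Y .
\end{aligned}\tag{2}
$$
From $k^2=0$ and $k\cdot q=-(Q^2+m^2)/2$ one finds
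$$
k=\frac{Q(1+\rho)}{2}\,(c\,e_L+s\,e_X+e_S),\qquad
c=\frac1{|\mathbf q|}\Big(\frac{2E}{1+\rho}-\omega\Big), \tag{3}
$$
with $s=\sqrt{c^2-1}>0$. At fixed $W$ and $Q^2$, different beam energies give different values of $c$.

For two orthogonal spin states of the charged lepton, the lepton current equals $\pm2\sqrt{Q^2+m^2}\,\varepsilon_i$ (Appendix A), where
$$
\varepsilon_1=s\,e_L+c\,e_X-i\eta\,e_Y,\qquad
\varepsilon_2=\sqrt\rho\,(c\,e_L+s\,e_X+e_S). \tag{4}
$$
Let $J^\mu=\langle\pi N'|\mathcal J^\mu(0)|N\rangle$ be the matrix element of the hadronic current. Put $J_a=e_a\cdot J$ and $\psi_i=\varepsilon_i\cdot J$. The cross section for a final nucleon with spin $t/2=\pm1/2$ along $e_y$ is
$$
\frac{d\sigma_t}{dW\,dQ^2\,d\Omega}
=\frac{G_F^2\cos^2\theta_C\,(Q^2+m^2)\,|\mathbf k_\pi^*|}{1024\,\pi^4M^2E^2}\;R_t,\qquad
R_t=\sum\big(|\psi_1|^2+|\psi_2|^2\big). \tag{5}
$$
The sum runs over the target spin, and $\mathbf k_\pi^*$ is the pion momentum in the $\pi N$ rest frame.

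## III. POLARIZATION TRANSFER OBSERVABLES

The vector $e_y$ is parallel to the laboratory vector $\mathbf p'\times\mathbf k_\pi$, and $e_Y$ is normal to the lepton plane. These are the normal directions of Ref. [11]. With $R=R_++R_-$, the normal polarizations of the nucleon and the lepton are given by
$$
R\,\mathcal P_N^{N}=R_+-R_-,\qquad
R\,\mathcal P_N^{l}=\pm2\,\mathrm{Im}\sum\psi_1^*\psi_2 . \tag{6}
$$
The last sum runs over both nucleon spins. Its overall sign is a convention that plays no role below. Measuring the cross section and $\mathcal P_N^N$ is therefore the same as measuring $R_+$ and $R_-$.

For each $t$ we define the Hermitian matrix
$$
G^t_{ab}=\sum_{\text{target spin}}J_aJ_b^*,\qquad a,b\in\{x,L,S,y\}. \tag{7}
$$
It depends only on $W$, $Q^2$ and $\theta_\pi$. We drop the index $t$ where possible and write $G_T=(G_{xx}+G_{yy})/2$ and $G_{TT}=(G_{xx}-G_{yy})/2$. Inserting (2) and (4) in (5) gives
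$$
R_t=F_0+2s\,(F_1\cos\phi-F_1'\sin\phi)+(1+\rho)s^2\,(G_{TT}\cos2\phi-\mathrm{Re}\,G_{xy}\sin2\phi), \tag{8}
$$
where
$$
\begin{aligned}
F_0={}&(1+\rho)c^2(G_T+G_{LL})+2c\,(\rho\,\mathrm{Re}\,G_{LS}-\eta\,\mathrm{Im}\,G_{xy})\\
&+(1-\rho)G_T-G_{LL}+\rho\,G_{SS},\\
F_1={}&(1+\rho)c\,\mathrm{Re}\,G_{xL}+\rho\,\mathrm{Re}\,G_{xS}-\eta\,\mathrm{Im}\,G_{Ly},\\
F_1'={}&(1+\rho)c\,\mathrm{Re}\,G_{Ly}+\rho\,\mathrm{Re}\,G_{yS}-\eta\,\mathrm{Im}\,G_{xL}.
\end{aligned}\tag{9}
$$
The five azimuthal harmonics are those familiar from the unpolarized cross section [3,7].

## IV. SPP AMPLITUDES

### A. Reflection Symmetry

We write $J_a=V_a+A_a$, absorbing the sign of the axial current in $A_a$. Reflection in the hadronic plane is parity followed by a rotation by $\pi$ about $e_y$. It leaves all hadron momenta unchanged. It multiplies a target state with spin $t_0/2$ along $e_y$ by $-it_0$. It multiplies the final state by $+it$, since the pion is a pseudoscalar.

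The components $V_x,V_L,V_S,A_y$ are even under the reflection, so they contribute only for $t_0=-t$. The other four are odd and contribute only for $t_0=t$. Current conservation gives $V_S=0$. Hence, in the order $(x,L,S,y)$,
$$
G=uu^\dagger+ww^\dagger,\qquad u=(V_x,V_L,0,A_y)^T,\qquad w=(A_x,A_L,A_S,V_y)^T. \tag{10}
$$

For each $t$ there are three vector and four axial complex amplitudes. For $m=0$ the amplitude $A_S$ drops out of the reaction. Unless stated otherwise, the vector amplitudes and their phases are treated as known. In practice they come, through CVC, from multipole analyses of electroproduction such as Ref. [16].

### B. Unitarity

In Results 2 and 4 we use Watson's theorem [17], in the following form. Work in the $\pi N$ rest frame and quantize the nucleon spins along $Z$. Let $K$ be time reversal followed by a rotation by $\pi$ about $e_Y$.

The antiunitary operator $K$ commutes with $\mathcal J^0,\mathcal J^X,\mathcal J^Z$ and reverses $\mathcal J^Y$. By (4) it commutes with $\varepsilon_i\cdot\mathcal J$. With standard phases it also fixes the target states $|N,h\rangle$, $h=\pm1/2$. Thus the vectors $\Phi_{ih}=\varepsilon_i\cdot\mathcal J(0)|N,h\rangle$ are $K$-invariant.

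Expand the final state in spinor harmonics and isospin states. They are labeled by the partial wave $\alpha=(I,j,\ell)$ and by $j_Z$. Below the two-pion threshold,
$$
K|\alpha j_Z,\mathrm{out}\rangle=|\alpha j_Z,\mathrm{in}\rangle=e^{2i\delta_\alpha}|\alpha j_Z,\mathrm{out}\rangle ,
$$
where $\delta_\alpha$ is the $\pi N$ phase shift. The coefficient $\psi_i^\alpha=\langle\alpha j_Z,\mathrm{out}|\Phi_{ih}\rangle$ therefore obeys $\psi_i^{\alpha*}=e^{-2i\delta_\alpha}\psi_i^\alpha$. Hence
$$
\psi_i^\alpha=e^{i\delta_\alpha}\,r_i^\alpha , \tag{11}
$$
where $r_i^\alpha$ is a real vector with indices $(h,j_Z)$.

A division of the amplitude into diagrams is not observable. In what follows RES means the $P_{33}$ wave and NB means all other waves.

## V. RESULTS

### A. Unpolarized Cross Sections

We use the following fact. Suppose the Jacobian of a polynomial map on $\mathbb R^n$ has maximal rank $r<n$. Outside a proper algebraic subset the rank equals $r$. By the constant-rank theorem, each such *generic* point lies on an $(n-r)$-dimensional manifold of points with the same image.

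Fix $W$, $Q^2$ and $\theta_\pi$. By (8) and (9), the dependence of $R$ on $E$, $\phi$ and $\eta$ is described by 9 real coefficients for $m=0$ and by 12 for $m\ne0$. The axial amplitudes contain 12 and 16 real unknowns, respectively. Unpolarized data thus leave, generically, at least three or four free parameters.

This count and Result 1 concern a fixed pion angle. They do not exclude gains from assumptions that link different angles, such as a truncation of the partial-wave series.

### B. Polarization of the Charged Lepton

**Result 1.** *Let $m\neq0$ and fix $W$, $Q^2$, $\theta_\pi$ and the vector amplitudes. A generic set of axial amplitudes belongs to a continuous family whose members give the same cross section and the same lepton polarization vector, for all $E$, $\phi$ and $\eta$.*

*Proof.* These observables depend only on $\overline G=G^++G^-$, which has 16 real entries. Take its $(x,L,S)$ block and subtract the known vector contribution. By (10) the remainder is a sum of two $3\times3$ matrices of rank at most one, so its determinant vanishes.

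The map from the 16 real unknowns to $\overline G$ therefore takes values in a hypersurface. Its Jacobian has rank at most 15, and the fact above applies. ∎

Next we integrate over the pion direction and write $\mathcal N=\int d\Omega\,R\,\mathcal P_N^l$.

**Result 2.** *Below the two-pion threshold, $\mathcal N(p\pi^+)=0$. For the neutron target,*
$$
\mathcal N(n\pi^+)=-\mathcal N(p\pi^0)=\pm\frac{2\sqrt2}{3}\sum_{j,\ell}\sin\big(\delta^{3/2}_{j\ell}-\delta^{1/2}_{j\ell}\big)\,\big(r_1^{1/2}\!\cdot r_2^{3/2}-r_1^{3/2}\!\cdot r_2^{1/2}\big)_{j\ell}, \tag{12}
$$
*where the superscript is the isospin.*

*Proof.* The spinor harmonics are orthonormal, so only equal $(j,\ell,j_Z)$ interfere in the integral of (6). The $p\pi^+$ state has pure isospin $3/2$, and the phases (11) cancel in each term.

The $n\pi^+$ amplitude is $\sqrt{1/3}\,\psi^{3/2}+\sqrt{2/3}\,\psi^{1/2}$, and the $p\pi^0$ amplitude is $\sqrt{2/3}\,\psi^{3/2}-\sqrt{1/3}\,\psi^{1/2}$. Substituting (11) gives (12). ∎

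Above the threshold, the sum of $\psi_1^*\psi_2$ over all hadronic states is proportional to $\sum_h\langle\Phi_{1h}|\delta^{(4)}(\hat P-p-q)|\Phi_{2h}\rangle$. It is real, because $K$ commutes with the delta function. At any $W$, the integrated polarization in the $p\pi^+$ channel therefore satisfies
$$
|\mathcal P_N^l|\le\sigma_{\rm other}/\sigma_{p\pi^+}, \tag{13}
$$
where $\sigma_{\rm other}$ collects the other charged current $\nu p$ channels at the same lepton kinematics.

A tree-level model adds a complex $\Delta$ term to a real background in the same partial wave, which in general violates (11). In the elastic region, a nonzero integrated $\mathcal P_N^l$ for $p\pi^+$ comes entirely from this violation. The sign rule of Ref. [11] thus does not carry over to that observable. On the neutron, Eq. (12) shows that the $\Delta$ interferes with only one NB wave, $P_{13}$.

### C. Polarization of the Final Nucleon

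Fix $W$, $Q^2$, $\theta_\pi$ and $t$. No restriction on $W$ is needed here. Define
$$
H=\begin{pmatrix}G_{xx}&G_{xL}\\G_{Lx}&G_{LL}\end{pmatrix},\quad
\mathbf g=\begin{pmatrix}G_{xy}\\G_{Ly}\end{pmatrix},\quad
\mathbf V=\begin{pmatrix}V_x\\V_L\end{pmatrix},\quad
\mathbf A=\begin{pmatrix}A_x\\A_L\end{pmatrix}.
$$

**Result 3.** *Assume $V_y\ne0$ and $\det H\ne0$. Measure the cross section and $\mathcal P_N^N$ as functions of $\phi$ in any one of the following settings.*

| Setting | Lepton mass | Data | Further conditions |
|---|---|---|---|
| (a) | $m=0$ | one reaction, three energies | none |
| (b) | $m=0$ | reaction and mirror, one energy | $(c^2+1)\lvert V_x\rvert^2\ne s^2\lvert V_L\rvert^2$ |
| (c) | $m\ne0$ | reaction and mirror, three energies | $\lvert V_x\rvert\ne\lvert V_L\rvert$ and $\mathrm{Im}(A_x^*V_y)\ne0$ |
| (d) | $m\ne0$ | one reaction, three energies, lepton polarization measured in coincidence | none |

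*Then $H$, $\mathbf g$ and $G_{yy}$ are determined, and the axial amplitudes are given uniquely by*
$$
\boxed{\;A_y=\mathbf g^\dagger H^{-1}\mathbf V,\qquad \mathbf A=\frac{\mathbf g-A_y^*\,\mathbf V}{V_y^*}\;} \tag{14}
$$
*In settings (c) and (d), $A_S$ is determined as well. Moreover,*
$$
\mathbf V^\dagger H^{-1}\mathbf V=1,\qquad
\mathbf g^\dagger H^{-1}\mathbf g=G_{yy}=|V_y|^2+|\mathbf g^\dagger H^{-1}\mathbf V|^2 . \tag{15}
$$
*Conversely, any positive definite $H$, together with $\mathbf g$ and $G_{yy}$ obeying (15), is reproduced by the amplitudes (14).*

*Proof.* We first derive the formulas and then show that each setting supplies their input.

Let $B$ be the $2\times2$ matrix with columns $\mathbf V$ and $\mathbf A$. Equation (10) gives
$$
H=BB^\dagger,\qquad \mathbf g=A_y^*\,\mathbf V+V_y^*\,\mathbf A,\qquad G_{yy}=|A_y|^2+|V_y|^2 . \tag{16}
$$
Since $\det H\neq0$, the matrix $B$ is invertible and $B^\dagger H^{-1}B=1$. So $\mathbf V$ and $\mathbf A$ are orthonormal in the scalar product defined by $H^{-1}$. The coordinates of $\mathbf g$ in this basis are $A_y^*$ and $V_y^*$. This proves (14) and (15).

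For the converse, define $A_y$ and $\mathbf A$ by (14). The relations (15) give $\mathbf V^\dagger H^{-1}\mathbf A=0$ and
$$
\mathbf A^\dagger H^{-1}\mathbf A=\frac{G_{yy}-|A_y|^2}{|V_y|^2}=1 .
$$
Hence $B^\dagger H^{-1}B=1$, and all three relations (16) hold.

*Setting (a).* For $\rho=0$, $F_0$ is a quadratic polynomial in $c$ with coefficients $G_T+G_{LL}$, $-2\eta\,\mathrm{Im}\,G_{xy}$ and $G_T-G_{LL}$. Three energies determine them. The functions $F_1$ and $F_1'$ are linear in $c$ and give the complex numbers $G_{xL}$ and $G_{Ly}$. The second harmonics give $G_{TT}$ and $\mathrm{Re}\,G_{xy}$. These are all nine real entries needed.

*Settings (b) and (c).* Separate the parts of (9) that are even and odd in $\eta$. In (c), also separate the powers of $c$. This yields $G_{xy}$, $G_{xL}$, $G_{Ly}$, $G_{TT}$ and the combination $G_{xx}+\lambda G_{LL}$. Here $\lambda=s^2/(c^2+1)$ in (b), and $\lambda=1$ in (c).

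By (16), the quantities
$$
D\equiv V_xA_L-V_LA_x=\frac{V_xG_{Ly}-V_LG_{xy}}{V_y^*},\qquad
C\equiv A_xA_L^*=G_{xL}-V_xV_L^*
$$
are known. Using the measured combination and expanding $|D|^2$, we obtain two linear equations:
$$
\begin{aligned}
|A_x|^2+\lambda|A_L|^2&=G_{xx}+\lambda G_{LL}-|V_x|^2-\lambda|V_L|^2,\\
|V_L|^2|A_x|^2+|V_x|^2|A_L|^2&=|D|^2+2\,\mathrm{Re}(V_x^*V_LC).
\end{aligned}\tag{17}
$$
Their determinant $|V_x|^2-\lambda|V_L|^2$ is nonzero by assumption. This fixes $G_{xx}$, $G_{LL}$ and $G_{yy}=G_{xx}-2G_{TT}$.

In (c), the parts of $F_1$ and $F_1'$ independent of $c$ and $\eta$ also give $\mathrm{Re}\,G_{xS}=\mathrm{Re}(A_xA_S^*)$ and $\mathrm{Re}\,G_{yS}=\mathrm{Re}(V_yA_S^*)$. These two real linear equations have the unique solution
$$
A_S=i\,\frac{A_x\,\mathrm{Re}\,G_{yS}-V_y\,\mathrm{Re}\,G_{xS}}{\mathrm{Im}(A_x^*V_y)} . \tag{18}
$$

*Setting (d).* The lepton density matrix $\sum\psi_i\psi_{i'}^*$ is measured for each $t$. Its element $\sum|\psi_1|^2$ is given by (8) and (9) with the explicit $\rho$ set to zero. The argument of (a) therefore gives the $(x,L,y)$ block of $G$.

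Subtract the contribution of this block from $\sum\psi_1\psi_2^*/\sqrt\rho$. What remains is
$$
s\,G_{LS}+(c\,G_{xS}-i\eta\,G_{yS})\cos\phi-(i\eta\,G_{xS}+c\,G_{yS})\sin\phi .
$$
Since $c^2-1=s^2\ne0$, this determines $G_{LS}$, $G_{xS}$ and $G_{yS}$. Finally, $A_S^*=G_{yS}/V_y$. ∎

Applying Result 3 for both values of $t$ and at each $\theta_\pi$ gives the whole amplitude. Projection then gives every RES and NB wave, including their relative signs and phases. All other spin observables become predictions.

Neither of the two basic assumptions can be omitted. If $V_y=0$, the phase of $w$ in (10) is free. If $\mathbf A=\beta\mathbf V$, the data (16) depend only on $|\beta|$, $|A_y|$ and $A_y^*+\beta V_y^*$. Reflecting these two complex summands in the line of their sum gives, in general, a second solution. Appendix B shows that all conditions of Result 3 hold at every angle for the leading $\Delta$ amplitudes.

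We note three consequences.

*Tests of CVC.* Equations (15) are three parameter-free relations between neutrino data and electroproduction amplitudes for each $t$. By the converse statement, in setting (a) there are no further independent relations at a fixed angle.

*Flux normalization.* In setting (a) the neutrino flux need not be known. The second harmonics in (8) scale as $s^2$, so they fix the relative normalization of the three energies wherever they do not vanish. The first relation in (15) then fixes the absolute scale.

*Separation without electroproduction.* In setting (d), $\sum|\psi_2|^2$ also gives $G_{SS}$, so all of $G$ is measured with no external input. If $A_S\ne0$, then $w_a=G_{aS}/\sqrt{G_{SS}}$ up to a common phase, and $uu^\dagger=G-ww^\dagger$. Current conservation alone thus separates all vector and axial amplitudes, up to one phase for each $u$ and each $w$.

### D. Bound on the Nonresonant Background

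Much less data is needed to bound the background. Fix $E$, $W$, $Q^2$ and the target. For either normal polarization define
$$
\mathcal A=\frac{\sum\int d\Omega\;\tfrac12\,\big|(R\mathcal P_N)(\theta_\pi,\phi)+(R\mathcal P_N)(\theta_\pi,-\phi)\big|}{\sum\int d\Omega\,R}, \tag{19}
$$
where the sums run over the final charge states. In particular, $\mathcal A$ is at least the modulus of the mean normal polarization. The part odd in $\phi$ is excluded because it can be nonzero for a pure resonance.

Let $f_\alpha$ be the fraction of the SPP cross section carried by the wave $\alpha$, and let $f=1-f_{P_{33}}$ be the NB fraction.

**Result 4.** *If (11) holds in all waves, then*
$$
\mathcal A^2\le4\sum_{\alpha<\alpha'}f_\alpha f_{\alpha'}\sin^2(\delta_\alpha-\delta_{\alpha'}). \tag{20}
$$
*If (11) is assumed only for the $P_{33}$ wave, then*
$$
f\ge\tfrac12\Big(1-\sqrt{1-\mathcal A^2}\Big). \tag{21}
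$$
*For the nucleon polarization in the $p\pi^+$ channel, (20) is attained for every $f$ and $\delta_{P_{33}}$ when the other phase shifts vanish. In the same case (21) is attained for $\delta_{P_{33}}=\pi/2$ and every $f\le1/2$.*

The proof uses the trace-norm bound for distinguishing two pure states [18]. We apply it to a state and its complex conjugate, as in the theory of imaginarity [19].

*Proof.* Let $\Psi_h$ be the final state for target spin $h$. It is a function of $\Omega$ with lepton spin, nucleon spin and charge indices. Define the antiunitary map
$$
(\mathcal C\Psi)(\theta_\pi,\phi)=\Psi(\theta_\pi,-\phi)^* .
$$
It fixes every spinor harmonic, so it conjugates the partial-wave coefficients.

Let $\chi=\pm1$ be the sign of the expression inside the modulus in (19); it is even in $\phi$. Put $O=\chi\,\boldsymbol\sigma\cdot\mathbf e_y$ for the nucleon and $O=\pm\chi\,\sigma_Y$ for the lepton. In both cases $\|O\|=1$ and $\mathcal CO\mathcal C^{-1}=-O$.

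Set $n_h=\|\Psi_h\|^2$, $o_h=\langle\Psi_h|O|\Psi_h\rangle$ and $z_h=\langle\mathcal C\Psi_h|\Psi_h\rangle$. Then
$$
2o_h=\mathrm{Tr}\,O\big(|\Psi_h\rangle\langle\Psi_h|-|\mathcal C\Psi_h\rangle\langle\mathcal C\Psi_h|\big).
$$
The operator in parentheses has rank at most two and trace zero. The trace of its square is $2n_h^2-2|z_h|^2$. Its trace norm is therefore $2(n_h^2-|z_h|^2)^{1/2}$, and so $o_h^2+|z_h|^2\le n_h^2$.

Now apply the triangle inequality to the two vectors $(o_h,z_h)\in\mathbb R\times\mathbb C$. Since $\mathcal A=\sum_ho_h/\sum_hn_h$, we get
$$
\mathcal A^2+|z|^2\le1,\qquad z=\frac{\sum(\psi_i^\alpha)^2}{\sum|\psi_i^\alpha|^2}, \tag{22}
$$
with the sums taken over $\alpha$, $i$, $h$ and $j_Z$.

If (11) holds in all waves, then $z=\sum_\alpha f_\alpha e^{2i\delta_\alpha}$, and $1-|z|^2$ equals the right side of (20). If it holds only for $P_{33}$, then $|z|\ge1-2f$, which gives (21).

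To attain the bounds, take a pure $P_{33}$ amplitude $\Psi_h^0$ with real coefficients. Put $O_0=\boldsymbol\sigma\cdot\mathbf e_y$ and
$$
\Psi_h=\big(\sqrt{1-f}\;e^{i\delta}+i\sqrt f\,O_0\big)\Psi_h^0 . \tag{23}
$$
The operator $O_0$ commutes with rotations about $\mathbf q$ and with the reflection of Sec. IV A. Thus (23) is again an amplitude of the form (10).

Within $P_{33}$, $O_0$ is diagonal in $j_Z$. Its diagonal elements vanish because it is odd under $\mathcal C$. Hence $iO_0\Psi_h^0$ has no $P_{33}$ component. It has the same norm as $\Psi_h^0$ and is $\mathcal C$-invariant.

So (23) obeys (11) with $\delta_{P_{33}}=\delta$ and all other phase shifts zero, and its NB fraction is $f$. Its mean normal polarization is $2\sqrt{f(1-f)}\sin\delta$. This saturates (20), and for $\delta=\pi/2$ and $f\le1/2$ it saturates (21). The amplitude (23) is square integrable, and truncating its partial-wave series gives smooth amplitudes arbitrarily close to equality. ∎

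For example, $\mathcal A=0.6$ would require at least 10% of the cross section to lie outside the $P_{33}$ wave. No form factor, electroproduction amplitude or flux normalization enters this conclusion.

## VI. SUMMARY

We have shown that the normal polarization of the final nucleon, together with the cross section and the vector amplitudes, forms a complete experiment for weak SPP. Equation (14), supplemented by $A_S$ for a massive lepton, gives the axial amplitudes at each nondegenerate kinematic point. The sensitivity to the background found in Refs. [11,13] is thereby turned into a unique reconstruction of the RES and NB waves.

The polarization of the charged lepton does not allow such a reconstruction at a fixed angle. In the $p\pi^+$ channel its integrated normal component vanishes in the elastic region. When only averaged data are available, Eq. (21) gives a sharp lower limit on the nonresonant fraction.

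These statements concern exact data on free nucleons. We have not estimated the event rates that recoil polarimetry would require, and uncertainties of the vector amplitudes propagate through (14). For a massive lepton our reconstruction uses either the mirror reaction or the lepton spin. Whether both can be avoided remains open.

## APPENDIX A: LEPTON CURRENT

Use the Lorentz frame whose time and space axes are $c\,e_L+s\,e_X$, $s\,e_L+c\,e_X$, $e_Y$ and $e_S$. With $\kappa=(Q^2+m^2)/2Q$, Eq. (3) gives $k=(\kappa,0,0,\kappa)$ and $k'=(\kappa,0,0,\kappa-Q)$.

Let $\xi_\uparrow$ and $\xi_\downarrow$ be the Pauli spinors for the third axis. The left-chiral spinor of the neutrino is $u_L=\sqrt{2\kappa}\,\xi_\downarrow$. Those of the charged lepton are $u_L'=\sqrt Q\,\xi_\uparrow$ and $u_L'=(m/\sqrt Q)\,\xi_\downarrow$. With $\bar\sigma^\mu=(1,-\boldsymbol\sigma)$, the current
$$
\bar u(k')\gamma^\mu(1-\gamma_5)u(k)=2\,u_L'^\dagger\,\bar\sigma^\mu u_L
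$$
takes the two values
$$
-2\sqrt{Q^2+m^2}\;(0,1,-i,0),\qquad 2\sqrt{Q^2+m^2}\,\sqrt\rho\;(1,0,0,1).
$$
This is Eq. (4) for $\eta=1$. The antineutrino currents are the complex conjugates, up to signs and an exchange of the spin labels.

The transformation to the laboratory leaves $e_Y$ fixed. The normal spin operator is therefore $\pm\sigma_Y$ in this basis, which gives (6).

## APPENDIX B: $\Delta(1232)$ AMPLITUDES

Let $\mathbf n$ be the pion direction and let $\Lambda(\mathbf e)=2\,\mathbf n\cdot\mathbf e-i\boldsymbol\sigma\cdot(\mathbf n\times\mathbf e)$ be the $P_{33}$ spin structure. Keep the magnetic dipole and the leading axial transitions:
$$
V_{x,y}=ib\,\Lambda(\mathbf e_Z\times\mathbf e_{x,y}),\quad V_L=0,\quad
A_{x,y}=a_T\Lambda(\mathbf e_{x,y}),\quad A_L=a_L\Lambda(\mathbf e_Z).
$$
The nonzero constants $b$, $a_T$ and $a_L$ share the phase $\delta_{P_{33}}$ up to signs.

In the basis of spin along $\mathbf e_y$,
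$$
\Lambda(\mathbf e_x)=2\sin\theta_\pi-it\cos\theta_\pi,\qquad
\Lambda(\mathbf e_Z)=2\cos\theta_\pi+it\sin\theta_\pi,
$$
while $\Lambda(\mathbf e_y)$ flips the spin with unit modulus. Hence
$$
\begin{aligned}
|V_x|&=|b|, & |V_y|^2&=|b|^2(1+3\sin^2\theta_\pi),\\
\det H&=|b\,a_L|^2(1+3\cos^2\theta_\pi), & |\mathrm{Im}(A_x^*V_y)|&=|b\,a_T|(1+3\sin^2\theta_\pi).
\end{aligned}
$$
Every denominator in Result 3 is bounded away from zero, uniformly in $\theta_\pi$. By continuity this remains true when sufficiently small further multipoles are added.
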